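\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage[letterpaper,margin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{facts}[proposition]{Facts}
\newtheorem{radonsetup}[proposition]{Radon setup}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sw}{\mathrm{sw}}

\title{On involutivity and the stability of vanishing cycles\\ in positive characteristic}
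\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For \'etale sheaves in positive characteristic, the singular support need not be Lagrangian, and vanishing cycles depend on the test function. We show that the first phenomenon forces the second: a sheaf whose vanishing cycles are stable after all smooth pullbacks has Lagrangian singular support. At a general point of a Lagrangian component, we determine exactly for which test functions the dimension of the vanishing cycles jumps. The answer is read off from the singular support on a double cover. This gives a necessary and sufficient condition for generic stability, for arbitrary sheaves in every dimension and every odd characteristic $p$. The condition holds along every component of multiplicity less than $p$. We also answer two questions of Zhou.
\end{abstract}

\tableofcontents

\section{Introduction}

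The microlocal theory of Kashiwara and Schapira \cite{KS} attaches to a constructible sheaf on a complex manifold a Lagrangian cone in the cotangent bundle, the singular support ($SS$). To each smooth point of this cone it attaches a microstalk, computed as the vanishing cycles of any transverse test function. For \'etale sheaves in positive characteristic, the $SS$ was constructed by Beilinson \cite{Bei} and the characteristic cycle ($CC$) by Saito \cite{Sai17}. Saito, Xiong and Yang \cite{SXY} have recently recovered both from $\mu\mathcal{H}om$.

Two features of the complex theory are lost. First, the involutivity theorem is false: Deligne showed that on a surface every two-dimensional cone is a component of some $SS$ (see \cite[1.3]{Bei}). Second, as Zhou \cite{Zho} showed, even the dimension of the vanishing cycles depends on the transverse test function. This paper relates the two phenomena. Let $\F$ be a sheaf (see Conventions) on a smooth variety $X$ over an algebraically closed field of characteristic $p>2$.

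\begin{definition}[after \cite{Zho}]\label{def:muc}
Let $\nu=(P,\xi)$ be a smooth point of $SS\F$. A \underline{transverse test function} (ttfun) at $\nu$ is a function $f$ on an \'etale neighbourhood of $P$, with $f(P)=0$, such that the graph $\Gamma_{df}$ meets $SS\F$ only at $\nu$, and transversely. We put
\[\rho(f)=\rho(\F,f)=\textstyle\sum_i\dim H^i(\phi_f(\F)_P).\]
The sheaf $\F$ is \underline{$\mu c$ at $\nu$} if its vanishing cycles form a local system in every family of ttfun's at $\nu$. For $\xi\ne0$ this means that $\rho(f)$ is independent of $f$ (Lemma \ref{lem:numerical}). It is \underline{$\mu c^s$ at $\nu$} if all its smooth pullbacks are $\mu c$ at the points above $\nu$. It is $\mu c$ (resp.\ $\mu c^s$) if it is so at all smooth points of $SS\F$.
\end{definition}

\begin{question}
Which sheaves are $\mu c^s$? Where a sheaf is not, for which $f$ does $\rho(f)$ jump?
\end{question}

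Zhou proved that tame sheaves with simple normal crossings are $\mu c^s$, and that this class is preserved by closed immersions and by the Radon transform. For an arbitrary sheaf on a surface he showed, following a result of Saito for a fixed function \cite[2.14]{Sai15}, that $\rho(f)$ generically depends on a finite jet of $f$. He asked whether a $\mu c$ sheaf has Lagrangian $SS$ \cite[5.16]{Zho}, and whether $\mu c$ implies $\mu c^s$ \cite[5.2]{Zho}.

Our first result is an involutivity theorem. A cone is called Lagrangian if it has middle dimension and the canonical $1$-form vanishes on its smooth locus.

\begin{theorem}[Theorems \ref{thm:nonlag}, \ref{thm:class}]\label{intro:inv}
Let $C$ be an irreducible component of $SS\F$ which is not Lagrangian. Then there is a dense open subset of $C$ at no point of which $\F$ is $\mu c^s$. In particular, every $\mu c^s$ sheaf has Lagrangian singular support.
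\end{theorem}

Along a Lagrangian component we can say exactly what happens. By a Radon transform, the general case reduces to that of a sheaf $\G$ on a smooth variety $Y$, with $SS\G\subseteq T^*_YY\cup T^*_DY$ for a smooth irreducible divisor $D=\{x=0\}$. We then say that $\G$ is \underline{conormal along $D$}. Let $f$ be a ttfun at a nonzero conormal covector over $P\in D$. The restriction of $x$ to $f^{-1}(0)$ has a nondegenerate critical point at $P$. Its quadratic part is a form $B_f$ on $T_PD$. Dual forms are normalised by $(\sum a_iy_i^2)^\vee=\sum\eta_i^2/a_i$.

Let $\pi:\tilde Y=\{u^2=x\}\to Y$ be the double cover branched along $D$. A covector on $\tilde Y$ at $P$ is canonically of the form $\zeta\,du+\eta$ with $\eta\in T_P^*D$.

\begin{definition}[walls]
To each covector $\zeta\,du+\eta\in SS(\pi^*\G)$ over $P$ with $\eta\neq0$ we attach the \underline{wall}
\[\{B\mid B^\vee(\eta)=\zeta^2\}\]
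in the space of nondegenerate quadratic forms on $T_PD$.
\end{definition}

\begin{theorem}[Theorem \ref{thm:walls}]
Let $\G$ be conormal along $D$ and not locally constant. There is an integer $\rho_0$ with the following property. At a general point $P\in D$ there are finitely many walls, and every ttfun $f$ at a nonzero covector over $P$ satisfies
\[\rho(f)=\rho_0\ \text{ if $B_f$ lies on no wall},\qquad \rho(f)>\rho_0\ \text{ if $B_f$ lies on a wall}.\]
\end{theorem}

Together the two theorems settle the question of generic stability.

\begin{theorem}[Theorems \ref{thm:class}, \ref{thm:small}]
Let $C$ be a component of $SS\F$ other than the zero section. Let $\G$ be the Radon transform of $\F$ for a Veronese embedding, and $D$ the divisor dual to $C$.
\begin{itemize}
\item[(i)] $\F$ is $\mu c^s$ on a dense open subset of $C$ if and only if $C$ is Lagrangian and $\pi^*\G$ is conormal near the generic point of $D$.
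\item[(ii)] If $C$ is Lagrangian, then at a general point of $C$ the ttfun's of minimal $\rho$ are exactly those whose $2$-jet lies in a certain dense open set.
\item[(iii)] The conditions in (i) hold if $\F$ is perverse and $C$ has multiplicity less than $p$ in $CC\F$.
\end{itemize}
\end{theorem}

By (ii), every sheaf has a microstalk, as a graded vector space, at the general points of its Lagrangian components: it suffices to use a test function with a general Hessian. By (iii), every test function will do if the multiplicity is less than $p$, whether or not the ramification is wild. The bound is sharp.

In \S\ref{sec:examples} we give a $\mu c$ sheaf whose $SS$ is not Lagrangian and which is not $\mu c^s$. Both of Zhou's questions therefore have a negative answer, and smooth pullbacks cannot be omitted from Theorem \ref{intro:inv}. We also give a conormal sheaf that is $\mu c$ at no nonzero covector, so the converse of Theorem \ref{intro:inv} fails.

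\begin{remark}
Our theorems concern general points of each component, and they concern vanishing cycles as graded vector spaces. We do not treat the monodromy action, nor the conjecture \cite[4.14]{Zho} that a finite jet suffices at every smooth point.
\end{remark}

The proofs run as follows. In the non-Lagrangian case we cut down to a surface and push the sheaf \emph{forward} along $x\mapsto x^2$. This turns the parabolas tangent to the characteristic direction into lines. Stability forces the pushforward to be conormal and fixes its Swan conductors. One of its vanishing cycle groups then has dimension zero, contrary to the Milnor formula. In the Lagrangian case the Morse lemma exhibits the restriction of $\G$ to $f^{-1}(0)$ as a slice of its \emph{pullback} to a hypersurface $x=q(z)$, with $q$ quadratic. We compute the singular support of this pullback from that of $\pi^*\G$. To do so we enlarge $q$ until the orthogonal group leaves only one possible shape.

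The reduction to divisors is Beilinson's \cite{Bei}, and the transport of test functions through the Radon transform is Zhou's. Tangent curves and Kummer covers have been used to measure ramification in \cite{Bar,Hu}. Lemmas \ref{lem:restrict} and \ref{lem:hyp} are local forms of the familiar devices of dimensional reduction and Kn\"orrer periodicity.

\subsection*{Conventions}
The base field $k$ is algebraically closed of characteristic $p>2$. The coefficient field $\Lambda$ is finite of characteristic $\ell\ne p$, and we enlarge it when convenient. A sheaf is an object of $D(X)=D^b_c(X,\Lambda)$, and functors are derived. A \underline{constituent} of a sheaf is a simple subquotient of one of its perverse cohomology sheaves. Points are closed unless stated otherwise. The letter $j$ denotes the inclusion of the complement of the divisor under discussion.

We follow \cite{Bei} for $C$-transversality and for the notation $r_\circ C$, $\iota^\circ C$. A function $h$ has an \underline{isolated characteristic point} at $P$ if, near $P$, the graph $\Gamma_{dh}$ meets the $SS$ at most over $P$. We use the notation $\rho(h)$ for such functions too. A smooth curve is \underline{non-characteristic} if its inclusion is transversal to the $SS$. From now on, ttfun's are taken at nonzero covectors.

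\section{Preliminary discussion on sheaf theory}

\subsection{Vanishing cycles and Swan conductors}

\begin{facts}\label{facts}~
\begin{itemize}
\item[(a)] $SS\F$ has pure dimension $\dim X$, is the union of the $SS$'s of the constituents of $\F$, and commutes with smooth pullback. It is the closure of the set of covectors $dh(P)$ with $h$ not locally acyclic at $P$. A pair $X\leftarrow W\to T$ transversal to $SS\F$ is universally locally acyclic (ULA). For $r$ proper, $SS(r_*\F)\subseteq r_\circ SS\F$. See \cite[1.3--1.5, 2.1, 2.2]{Bei}.

\item[(b)] Let $h$ have an isolated characteristic point at $P$. The Milnor formula says that $-\mathrm{dimtot}\,\phi_h(\F)_P=(CC\F,\Gamma_{dh})_P$. For $\F$ perverse, $CC\F$ is effective with support $SS\F$ \cite[5.9, 5.14]{Sai17}. The functor $\phi_h[-1]$ is perverse t-exact \cite[4.6]{Ill94}. Hence $\rho(\F,h)$ is the sum of the corresponding numbers for the constituents, with multiplicities, and $\rho(\F,h)>0$ if and only if $dh(P)\in SS\F$.

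\item[(c)] If $\iota:W\to X$ is $SS\F$-transversal and $\dim(W\times_XSS\F)\le\dim W$, then $CC(\iota^*\F)$ is, up to sign, the pullback of the cycle $CC\F$ \cite[7.6]{Sai17}.

\item[(d)] If $\F$ is perverse and has no constituent supported in a Cartier divisor $H$, then $\F|_H[-1]$ is perverse \cite[4.1]{BBD}.

\item[(e)] Let $Z\subseteq T^*X$ be a subvariety of dimension at most $\dim X$, and fix \'etale coordinates on $X$. For every smooth point of $Z$ there is a polynomial $h$ of degree at most $2$ such that this point is isolated in $\Gamma_{dh}\cap Z$. Indeed, a subspace of dimension at most $n$ in $k^n\oplus k^n$ meets the graph of some symmetric matrix trivially, and every symmetric matrix is a Hessian since $p\neq2$.
\end{itemize}
\end{facts}

Let $D\subset Y$ be a smooth connected divisor and $\E$ a local system of rank $e$ on $Y-D$, placed in degree $0$. For a smooth curve germ $\gamma\not\subset D$ at a point of $D$, we write $\sw(\gamma)$ for the Swan conductor of $\E|_\gamma$. Suppose that each component of the projectivisation of $SS(j_!\E)$ is finite and flat over $D$. By (c), all non-characteristic curves transversal to $D$ then have the same Swan conductor. We call it the \underline{generic Swan conductor} $\sigma$.

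\begin{theorem}[Deligne--Laumon, {\cite[2.1, 5.1]{Lau}}]
The Swan conductor is a constructible function in smooth families of pointed curves. Let $Y$ be a surface, and $g$ a function with $g(P)=0$ and $dg(P)\ne0$, which is not constant on $D$. Then $\phi_g(j_!\E)_P$ lies in degree $1$, and
\begin{equation}\label{DL}
\dim H^1(\phi_g(j_!\E)_P)=\sum_{P'}\bigl(e+\sw_{P'}(g=t)\bigr)-\bigl(e+\sw_P(g=0)\bigr).
\end{equation}
Here $t$ is a geometric generic point of the line, and $P'$ runs over the points of $D\cap g^{-1}(t)$ specialising to $P$.
\end{theorem}

\begin{lemma}\label{lem:simple}
Let $\G\in D(Y)$, and replace $Y$ by a small enough \'etale neighbourhood of the generic point of $D$. Then each constituent of $\G$ is, up to shift, a local system on $Y$, a local system on $D$, or a sheaf $j_!\E$ with $\E$ irreducible under the inertia group $I$ of $D$.
\end{lemma}

\begin{proof}
We may assume that the cohomology sheaves of $\G$ are locally constant on $Y-D$, with monodromy group the image of $I$. A constituent not supported in $D$ is then the intermediate extension of some $\E$ irreducible under $I$. Either $I$ acts trivially on $\E$, or $\E^I=0$. Now remove a nowhere dense closed subset of $D$.
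\end{proof}

\subsection{Families of test functions}

A \underline{family of ttfun's} over a smooth connected variety $T$ consists of a morphism $s\mapsto P_s$ from $T$ to $X$ and a function $f$ on an \'etale neighbourhood $V$ of its graph in $X\times T$. Each slice $f_s$ is required to be a ttfun at a covector over $P_s$. If one only knows that each $\Gamma_{df_s}$ meets $SS\F$ transversely at a smooth point over $P_s$, then the graph is open and closed in the characteristic locus, and one obtains a family by shrinking $V$.

Let $H_T=f^{-1}(0)$, which is smooth over $T$. In a family at a fixed $\nu$, the vanishing cycles form a local system in the sense of \cite{Zho} if and only if $H_T\to T$ is ULA for $\F$ \cite[4.6(v)]{Zho}.

\begin{lemma}\label{lem:family}
Consider a family of ttfun's for $\F$.
\begin{itemize}
\item[(i)] Let $T$ be a curve, $\F$ simple perverse, $s\in T$, and $s'\in T$ general. Then $\rho(f_s)-\rho(f_{s'})$ is the dimension of the vanishing cycles of $H_T\to T$ at $(P_s,s)$.
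\item[(ii)] In general, $H_T\to T$ is ULA for $\F$ if and only if $\rho(f_s)$ is constant. In that case the same holds for every constituent of $\F$, and the graded vector space $H^*(\phi_{f_s}(\F)_{P_s})$ is independent of $s$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $V\to\A^1\times T$ is ULA outside the graph of $s\mapsto P_s$. By \cite[2.8, 2.9]{Sai17}, its vanishing cycles are constructible, commute with base change, and are locally constant outside $0\times T$. Moreover each specialisation $s\leftarrow t$ of geometric points of $T$ gives a triangle
\[\Phi_{s\leftarrow t}\to\phi_{f_s}(\F)_{P_s}\to\phi_{f_t}(\F)_{P_t}\to,\]
where $\Phi$ denotes the vanishing cycles of $H_T\to T$ (see \cite[4.6(iv)]{Zho}).

(i) If $\F$ is supported at a point, both sides vanish. Otherwise $f_s$ does not vanish on any branch of the support, since $df_s$ would then lie in $SS\F$ along that branch. By Fact (d), the pullback of $\F$ to $H_T$ is perverse. All three terms of the triangle therefore lie in degree $-1$, and the triangle is a short exact sequence.

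(ii) If $\Phi=0$, the triangle shows that the graded vector space is independent of $s$. Conversely, suppose that $\rho(f_s)$ is constant. By (i), the contribution of each constituent is upper semicontinuous along every smooth curve mapping to $T$. So each contribution is constant along such curves, and the complex $\Phi$ of each constituent vanishes after base change to them. Being constructible and compatible with base change, it vanishes.
\end{proof}

\begin{lemma}\label{lem:numerical}
The sheaf $\F$ is $\mu c$ at $\nu$ if and only if all ttfun's at $\nu$ have the same $\rho$. The same is then true for each constituent of $\F$.
\end{lemma}

\begin{proof}
Two ttfun's $f,g$ at $\nu$ lie in the family $(1-s)f+sg$, taken over the open subset of $\A^1$ where transversality holds. Apply Lemma \ref{lem:family}(ii).
\end{proof}

\subsection{Changing the ambient space}

\begin{lemma}\label{lem:square}
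If $f$ is a ttfun for $\F$, then $f+w^2$ is a ttfun for the pullback of $\F$ to $X\times\A^1$, and $\rho(f+w^2)=\rho(f)$.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second we may assume $\F$ perverse. Then $\phi_f(\F)_P$ is a single Galois representation $\E$, say of rank $e$ and Swan conductor $\sigma$. By the Thom--Sebastiani theorem \cite[4.5]{Ill17}, the vanishing cycles of $f+w^2$ are the local convolution of those of $f$ and $w^2$. They thus depend only on $\E$, and we may replace $(\F,f)$ by $(j_!\E,t)$ on an \'etale neighbourhood of $0$ in the $t$-line. Formula \eqref{DL} for $t+w^2$ gives $2(e+\sigma)-(e+2\sigma)=e$.
\end{proof}

Let $\R(\F,\nu)$ be the set of all numbers $\rho(f)$, where $r\geq0$ and $f$ is a ttfun for the pullback of $\F$ to $X\times\A^r$ at the point induced by $\nu$ over $(P,0)$. Smooth morphisms are \'etale locally projections. So Lemmas \ref{lem:numerical} and \ref{lem:square} give
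\begin{equation}\label{single}
\F\text{ is $\mu c^s$ at }\nu\iff\R(\F,\nu)\text{ has one element.}
\end{equation}

\begin{radonsetup}\label{radon}
Let $C$ be a component of $SS\F$ other than the zero section. Shrink $X$, embed it in a projective space, and compose with the Veronese embedding of degree $2$ to get $i:X\to\PP$. Let $\PP\xleftarrow{\mathbf p}Q\xrightarrow{\mathbf q}\PP^\vee$ be the incidence correspondence, and put $\G=\mathbf q_*\mathbf p^*i_!\F[\dim\PP-1]$.

By \cite[1.6, 1.7, 3.3]{Bei}, the projectivisations of $SS\G$ and $SS(i_!\F)$ agree inside $Q$. The component defined by $i_\circ C$ maps birationally onto a divisor $D\subset\PP^\vee$, and different components give different divisors. On a neighbourhood $Y$ of the generic point of $D$ we therefore have
\[L\subseteq SS\G\subseteq T^*_YY\cup L\]
for a line bundle $L\subset T^*Y|_D$. The identification preserves contact structures, so $C$ is Lagrangian if and only if $L=T^*_DY$.

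We say that $\nu\in C$ and $\nu^\vee\in L$ \underline{correspond} if $\nu^\vee$ and some lift of $\nu$ to $i_\circ C$ define the same point of $Q$. Given a dense open subset of $D$, a general $\nu$ corresponds to a point over that subset.
\end{radonsetup}

\begin{lemma}[cf.\ {\cite[4.3, 5.8, 5.10]{Zho}}]\label{lem:radon}
If $\nu$ and $\nu^\vee$ correspond, then $\R(\F,\nu)=\R(\G,\nu^\vee)$. Moreover, each ttfun $f$ on $X\times\A^r$ gives a ttfun $f^\sharp$ on some $Y\times\A^{r'}$ with the same $\rho$, whose $2$-jet depends algebraically on the $2$-jet of $f$.
\end{lemma}

\begin{proof}
We suppress the factor $\A^r$. Call the scheme $\Gamma_{df}\cap SS$ the characteristic scheme of $f$. A function on $\PP$ has the same characteristic scheme and vanishing cycles for $i_!\F$ as its restriction to $X$ has for $\F$. A ttfun on $X$ extends to $\PP$ with any prescribed lift of its differential: use a local retraction, and add a fixed function vanishing on $X$.

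On $Q$, the subbundles $\mathbf p^*T^*\PP$ and $\mathbf q^*T^*\PP^\vee$ meet transversely in the contact line bundle. So the characteristic scheme of a function $g$ for $\G$ is isomorphic to that of $g\mathbf q$ for $\mathbf p^*i_!\F$. If $g$ is a ttfun, then so is $g\mathbf q$, and they have the same vanishing cycles up to shift because $\mathbf q$ is proper. As $\mathbf p$ is smooth, $\R(\G,\nu^\vee)\subseteq\R(\F,\nu)$.

The dual Radon transform of $\G$ is $i_!\F$, up to a twist and constant complexes. The same argument applied to it gives $f^\sharp$ and the other inclusion.
\end{proof}

\begin{lemma}\label{lem:restrict}
Suppose $L\subseteq SS\G\subseteq T^*_YY\cup L$ for a line bundle $L$ over $D$, and let $0\ne\xi\in L_P$. Let $S\subseteq Y$ be a smooth subvariety through $P$, transversal to $D$, with $\xi|_S\ne0$. Let $L_S$ be the image of $L$ in $T^*S$. Let $g$ be a function on $S$ vanishing at $P$, such that $\Gamma_{dg}$ meets $L_S$ transversely at $\xi|_S$. Then $\rho(\G|_S,g)\in\R(\G,(P,\xi))$.
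\end{lemma}

\begin{proof}
Let $h_1,\dots,h_c$ be local equations of $S$, and extend $g$ to $Y$ with $dg(P)=\xi$. The characteristic scheme of $f=g+\sum w_ih_i$ on $Y\times\A^c$ is isomorphic to $\Gamma_{dg}\cap L_S$. So $f$ is a ttfun. Consider
\[W=\{w_0(g-t)+\textstyle\sum w_ih_i=0\}\subset Y\times\A^1_t\times\PP^c,\qquad b:W\to Y\times\A^1_t.\]
On the chart $w_0=1$, the pair $(W,t)$ is $(Y\times\A^c,f)$.

At a point $[w]$ of $b^{-1}(P,0)$, the variety $W$ is smooth with conormal $w_0(dg-dt)+\sum w_idh_i$. The pair $Y\leftarrow W\to\A^1_t$ is thus $SS\G$-transversal there, unless $w_0\,dg+\sum w_idh_i\in L_P$. This happens only at $[1:0:\dots:0]$. Hence $\phi_t(\G\otimes b_*\Lambda)_{(P,0)}$ equals the vanishing cycles of $f$.

The fibres of $b$ are hyperplanes, except over $\{h=0,\ g=t\}\cong S$, where they are all of $\PP^c$. This gives a triangle
\[\textstyle\bigoplus_{i<c}\Lambda(-i)[-2i]\to b_*\Lambda\to\Lambda_S(-c)[-2c]\to.\]
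The function $t$ is locally acyclic for $\G\boxtimes\Lambda$, so $\rho(f)=\rho(\G|_S,g)$.
\end{proof}

\section{Preliminary discussion on quadrics}\label{sec:quadrics}

Let $\G\in D(Y)$ be conormal along $D=\{x=0\}$, and let $(x,y_1,\dots,y_{n-1})$ be \'etale coordinates on $Y$. For a nondegenerate quadratic form $q$ on $\A^d$, put
\[Y_q=\{x=q(z)\}\subset Y\times\A^d,\]
and let $\G_q$ be the pullback of $\G$ to $Y_q$. The variety $Y_q$ is smooth, with \'etale coordinates $(z,y)$. We write its covectors as $\zeta\,dz+\eta\,dy$. Let $\Sigma_q$ be the open subset of $SS\G_q$ where $\eta\ne0$.

Outside $z=0$ the map $Y_q\to Y$ is smooth, so there $SS\G_q$ consists of multiples of $dq$. Hence $\Sigma_q$ is a closed subset of $\Omega\times\A^d$, where $\Omega$ is the complement of the zero section in $T^*D$. Define
\[\kappa_q:\Omega\times\A^d\to\Omega\times\A^1,\qquad(P,\eta,\zeta)\mapsto(P,\eta,q^\vee(\zeta)).\]
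For $q=u^2$ we have $\G_q=\pi^*\G$, and $\Sigma_{u^2}$ is stable under $\zeta\mapsto-\zeta$. So $\Sigma_{u^2}=\kappa_{u^2}^{-1}(\Delta)$ for a closed subset $\Delta\subseteq\Omega\times\A^1$. A form $B$ on $T_PD$ lies on a wall exactly when $(P,\eta,B^\vee(\eta))\in\Delta$ for some $\eta\neq0$.

\begin{lemma}\label{lem:hyp}
Let $q'(z,w)=q(z)+q_0(w)$, with $q_0$ nondegenerate in $2a$ variables. Let $P\in D$, and let $h(z,y)$ be a polynomial with $h=0$ and $\partial_yh\ne0$ at $(P,0)\in Y_q$. Then
\[\phi_h(\G_{q'})_{(P,0,0)}\cong\phi_h(\G_q)_{(P,0)}(-a)[-2a].\]
\end{lemma}

\begin{proof}
Let $W=\{(x-q(z))w_0^2=q_0(w)\}\subset Y\times\A^d\times\PP^{2a}$, with projection $b$ to $Y\times\A^d$. Its chart $w_0=1$ is $Y_{q'}$. Since $\partial_yh\neq0$, the covector $dh$ does not lie in $SS(\G\boxtimes\Lambda)$ at $(P,0)$. Along the fibre over $(P,0)$, the map $b$ is smooth except at the vertex $w=0$. So the left side of the formula equals $\phi_h(\G\otimes b_*\Lambda)_{(P,0)}$.

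Write $q_0=\sum_{i=1}^a\alpha_i\beta_i$, and cut $W$ into three parts.
\begin{itemize}
\item The part $w_0=0$ is a constant family over $Y\times\A^d$.
\item The part $w_0=1$, $\alpha\ne0$ is an affine space bundle over $Y\times\A^d\times(\A^a-0)$.
\item The part $w_0=1$, $\alpha=0$ is $Y_q\times\A^a$.
\end{itemize}
The first two contribute constant complexes to $b_*\Lambda$, and hence no vanishing cycles. The third contributes $\Lambda_{Y_q}(-a)[-2a]$.
\end{proof}

\begin{proposition}\label{prop:quadric}
If $d$ is odd, then $\Sigma_q=\kappa_q^{-1}(\Delta)$.
\end{proposition}

\begin{proof}
Choose $q'=q+q_0$ in an odd number $d'>\max(d,n+1)$ of variables. We first claim that $\Sigma_{q'}=\kappa_{q'}^{-1}(\Delta')$ for some closed $\Delta'$ of dimension at most $n$.

Let $Z$ be a component of $\Sigma_{q'}$. It has dimension $d'+n-1$ and is stable under $SO(q')$, which acts only on $\zeta$. Since $\dim Z>2n-2=\dim\Omega$, it is not contained in $\{\zeta=0\}$. As $d'\ge3$, the fibres of $\kappa_{q'}$ are irreducible quadrics of dimension $d'-1$, and the orbit of a nonzero $\zeta$ is dense in its fibre. So the closure of $\kappa_{q'}(Z)$ has dimension $n$. Its preimage is irreducible of dimension $d'+n-1$, and therefore equals $Z$. The claim follows.

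Now let $Z'=\Sigma_q\cup\kappa_q^{-1}(\Delta')$. This is a subvariety of $T^*Y_q$ of dimension at most $d+n-1=\dim Y_q$. Let $\theta$ be a smooth point of $Z'$. By Fact (e), there is a polynomial $h(z,y)$, vanishing at the base point of $\theta$, such that $\theta$ is isolated in $\Gamma_{dh}\cap Z'$. Then $h$ has an isolated characteristic point for $\G_q$. It also has one for $\G_{q'}$, because $h$ does not involve $w$ and the intersection of $\Sigma_{q'}$ with $\Omega\times\A^d$ is $\kappa_q^{-1}(\Delta')$. By Fact (b) and Lemma \ref{lem:hyp},
\[\theta\in\Sigma_q\iff\rho(\G_q,h)>0\iff\rho(\G_{q'},h)>0\iff\theta\in\kappa_q^{-1}(\Delta').\]
Both closed sets thus contain all smooth points of $Z'$, so they are equal.

Finally, $q'$ is also isomorphic to the sum of $u^2$ and a form in an even number of variables. Applying the last paragraph to $u^2$ gives $\Delta'=\Delta$.
\end{proof}

\section{The stability of vanishing cycles}

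\subsection{The non-Lagrangian case}

\begin{theorem}\label{thm:nonlag}
Let $D\subset Y$ be a smooth irreducible divisor and $L\ne T^*_DY$ a line subbundle of $T^*Y|_D$. Suppose $L\subseteq SS\G\subseteq T^*_YY\cup L$. Then, for all $P$ in a dense open subset of $D$, the sheaf $\G$ is $\mu c^s$ at no nonzero point of $L_P$.
\end{theorem}

\begin{proof}
We may replace $Y$ by an \'etale neighbourhood of the generic point of $D$. By Lemma \ref{lem:numerical} we may replace $\G$ by a constituent whose $SS$ contains $L$. By Lemma \ref{lem:simple} we may thus assume $\G=j_!\E$. Let $e$ be the rank of $\E$ and $\sigma$ its generic Swan conductor.

Choose \'etale coordinates $(x,y,z_1,\dots,z_{n-2})$ with $D=\{x=0\}$, in which $L$ is spanned by $a\,dx+dy+\sum a_i\,dz_i$. Replacing $y$ by $y+ax$, we may assume $a=0$. On each surface $S=\{z=\mathrm{const}\}$ we then have $L_S=\langle dy\rangle$. For $P\in D\cap S$ put $y_P=y-y(P)$. For $c\in k$ let $\gamma_{P,c}\subset S$ be the parabola $y_P=cx^2$.

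\medskip\noindent\underline{Step 1}: if $\G$ is $\mu c^s$ at a nonzero point of $L_P$, then
\begin{equation}\label{star}
\sw(\gamma_{P,c})=\sigma-e\qquad\text{for all }c\in k.
\end{equation}

We apply Lemma \ref{lem:restrict} twice. First take the line $y_P=x$ in $S$, with the function $x$. This gives $e\in\R$. Next take $S$ itself, with $g=(y_P-cx^2)(1+x)$. Along $D$ we have $dg=dy+y_P\,dx$, so $\Gamma_{dg}$ meets $L_S$ transversely, and only over $P$. The zero locus of $g$ is $\gamma_{P,c}$, and the nearby fibres are non-characteristic and transversal to $D$. By \eqref{DL}, $\sigma-\sw(\gamma_{P,c})\in\R$. Now use \eqref{single}.

\medskip\noindent\underline{Step 2}: on each $S$, condition \eqref{star} holds at only finitely many $P$.

This is \'etale local on $S$. So we may assume that $S$ is the double cover $\varpi:S=\{x^2=u\}\to S'$ of a smooth surface with \'etale coordinates $(u,y)$, branched along a connected curve $D'=\{u=0\}$. The local system $\E'=\varpi_*\E$ has rank $2e$. Remove finitely many points of $D'$, so that $SS(j_!\E')$ contains no whole cotangent space and each component lying over $D'$, other than the conormal bundle, is nowhere conormal. Let $\sigma'$ be the generic Swan conductor of $\E'$.

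Suppose that \eqref{star} holds at a remaining point $P$. The preimage of the line $y_P=cu$ is $\gamma_{P,c}$, and induction from a tame totally ramified extension preserves Swan conductors. So $\E'$ has Swan conductor $\sigma-e$ on all these lines. A general one is non-characteristic, whence $\sigma'=\sigma-e$.

We claim that $j_!\E'$ is conormal near $P$. If not, $dy-c\,du\in SS(j_!\E')$ over $P$ for some $c$. For general $\lambda\in k$, the function $(y_P-cu)(1+\lambda u)$ has an isolated characteristic point at $P$. Its vanishing cycles are nonzero by Fact (b). But by \eqref{DL} their dimension is $\sigma'-(\sigma-e)=0$. This proves the claim.

As $j_!\E'$ is not locally constant at $P$, it follows that $du\in SS(j_!\E')$. Then $g'=u-y_P^2$ is a ttfun, and $\rho(j_!\E',g')>0$ by Fact (b).

On the other hand, the preimage of the parabola $g'=0$ consists of the two lines $x=\pm y_P$. Each maps isomorphically to the parabola and is non-characteristic for $\G$. So $\E'$ has Swan conductor $2\sigma$ on the parabola. A nearby fibre of $g'$ meets $D'$ transversely in two points. By \eqref{DL},
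\[\rho(j_!\E',g')=2(2e+\sigma')-(2e+2\sigma)=0,\]
a contradiction.

\medskip\noindent\underline{Step 3}. The function $(P,c)\mapsto\sw(\gamma_{P,c})$ on $D\times\A^1$ is constructible. So the set of $P$ satisfying \eqref{star} is constructible. By Step 2 it has finite fibres over $\A^{n-2}$, so it is nowhere dense in $D$.
\end{proof}

\subsection{The Lagrangian case}

Let $\G$ be conormal along the smooth irreducible divisor $D=\{x=0\}$, and not locally constant. Over $D$, the projectivisation of $SS(\pi^*\G)$ has dimension at most $\dim D$. It is therefore finite over a dense open subset $D^\circ\subseteq D$. We choose $D^\circ$ so that the same holds for all constituents of $\G$. At each point of $D^\circ$ there are then finitely many walls.

\begin{theorem}\label{thm:walls}
There is an integer $\rho_0$ such that every ttfun $f$ over a point of $D^\circ$ has $\rho(f)=\rho_0$ if $B_f$ lies on no wall, and $\rho(f)>\rho_0$ otherwise. The same holds, with the same $\rho_0$, for the pullback of $\G$ to $Y\times\A^r$ over $D^\circ\times\A^r$.
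\end{theorem}

\begin{proof}
The walls on $Y\times\A^r$ are given by the same covectors as on $Y$. So $f$ lies on a wall if and only if $f+w^2$ does. By Lemma \ref{lem:square}, it suffices to prove the first assertion, and to do so when $n=\dim Y$ is even. Put $d=n-1$. We use the notation of \S\ref{sec:quadrics} and assume $D=D^\circ$. The pairs $(P,B)$ with $B$ on a wall form a closed set, which is nowhere dense in each fibre over $D$.

\medskip\noindent\underline{Step 1}: a family of ttfun's avoiding the walls has constant $\rho$.

The function $x$ on $H_T$ vanishes along the section $s\mapsto P_s$, and has a nondegenerate critical point there in each fibre. By the Morse lemma with parameters, there are, \'etale locally, relative coordinates $z_1,\dots,z_d$ on $H_T$ centred on the section, such that $x=q(z)$. They define a map $\iota:H_T\to Y_q$, and the pullback of $\G$ to $H_T$ is $\iota^*\G_q$.

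Let $A_s$ be the invertible matrix $\partial y/\partial z$ at $P_s$. Then $B_{f_s}^\vee(\eta)=q^\vee(A_s^*\eta)$. The restriction of $\iota^*(\zeta\,dz+\eta\,dy)$ to the fibre $H_s$ at $P_s$ is $(\zeta+A_s^*\eta)\,dz$. Proposition \ref{prop:quadric} therefore gives:
\begin{equation}\label{key}
\parbox{0.82\textwidth}{\emph{some nonzero covector of $SS\G_q$ restricts to zero on $H_s$ at $P_s$ if and only if $B_{f_s}$ lies on a wall.}}
\end{equation}
Away from the walls, the pair $Y_q\leftarrow H_T\to T$ is thus $SS\G_q$-transversal along the section. So $H_T\to T$ is ULA, and Lemma \ref{lem:family}(ii) applies.

\medskip\noindent\underline{Step 2}: $\rho$ takes a single value $\rho_0$ away from the walls.

Take two ttfun's over $P$ avoiding the walls, scaled to have the same differential. The family $(1-s)f+sg$ joins them over an open subset of $\A^1$, and avoids the walls there. By Step 1 they have a common value $\rho_0(P)$.

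To move $P$, we use the following family. Assume $y(P)=0$, let $f$ be any ttfun over $P$, and let $g$ range over the polynomials in $y$ of degree at most $2$ without constant term. For $g$ in an \'etale neighbourhood of $0$, the function $(f+g)|_D$ has a nondegenerate critical point $P_g$ near $P$, with critical value $c(g)$. Then $f_g=f+g-c(g)$ is a family of ttfun's. The map
\begin{equation}\label{versal}
g\mapsto(P_g,B_{f_g})
\end{equation}
is \'etale at $0$: the linear terms of $g$ move the point, while the quadratic terms fix the point and move the form. Taking $f$ away from the walls and using Step 1, we see that $\rho_0(P)$ is locally constant in $P$. Hence it is constant.

\medskip\noindent\underline{Step 3}: $\rho(f)>\rho_0$ on the walls, when $\G$ is simple perverse.

Let $B_f$ lie on a wall. Restrict the family $f_g$ to a general line through $0$, with parameter $s\in T$. Since \eqref{versal} is \'etale, we may assume that $f_s$ avoids the walls for $s\ne0$. We may also assume that the velocity $v$ of $P_s$ at $s=0$ satisfies $\eta(v)\ne0$ for each of the finitely many directions $\eta$ occurring in $\Delta$ over $P$.

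At the point $z=s=0$ of $H_T$ we have
\[\iota^*(\zeta\,dz+\eta\,dy)=(\zeta+A_0^*\eta)\,dz+\eta(v)\,ds.\]
So $\iota$ is $SS\G_q$-transversal near this point. Over the curve $z=0$ in $H_T$, the fibres of $SS\G_q$ have dimension at most $d$, by Proposition \ref{prop:quadric}. Elsewhere $SS\G_q$ is contained in the union of the zero section and the conormal bundle of $\{q(z)=0\}$. The dimension condition of Fact (c) follows.

By Fact (d), applied to $Y_q\subset Y\times\A^d$, the sheaf $\G_q$ is perverse up to shift. By Facts (b) and (c), $CC(\iota^*\G_q)$ is therefore, up to sign, effective with support $\iota^\circ SS\G_q$.

By \eqref{key} and the displayed formula, $\Gamma_{ds}$ meets $\iota^\circ SS\G_q$ over $z=s=0$, and this intersection point is isolated. The Milnor formula shows that the function $s$ on $H_T$ has nonzero vanishing cycles there. By Lemma \ref{lem:family}(i), $\rho(f)>\rho(f_s)=\rho_0$ for general $s$.

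\medskip\noindent\underline{Step 4}: the general case.

Let $\G_\alpha$ be the constituents of $\G$, listed with multiplicities. Locally constant ones contribute neither walls nor vanishing cycles. Evaluating at a general form gives $\rho_0(\G)=\sum\rho_0(\G_\alpha)$. Since $SS(\pi^*\G)\subseteq\bigcup SS(\pi^*\G_\alpha)$, every wall of $\G$ is a wall of some $\G_\alpha$. Steps 2 and 3 for the $\G_\alpha$ finish the proof.
\end{proof}

\section{$\mu c^s$ sheaves}

\subsection{The classification}

Along the zero section every sheaf is generically $\mu c^s$, since local systems are \cite[5.6]{Zho}. For the other components we use the Radon setup \ref{radon}.

\begin{theorem}\label{thm:class}
Let $C$ be a component of $SS\F$ other than the zero section.
\begin{itemize}
\item[(i)] If $C$ is Lagrangian and $\pi^*\G$ is conormal near the generic point of $D$, then $\F$ is $\mu c^s$ on a dense open subset of $C$. In every other case there is a dense open subset of $C$ at no point of which $\F$ is $\mu c^s$.
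\item[(ii)] If $C$ is Lagrangian, there is an integer $\rho_0$ such that the following holds at a general point $\nu\in C$. Every ttfun $f$ at $\nu$ has $\rho(f)\ge\rho_0$. Equality holds exactly when the $2$-jet of $f$ lies in a dense open set $U_\nu$. The vanishing cycles form a local system in every family with $2$-jets in $U_\nu$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{single} and Lemma \ref{lem:radon}, we may replace $(\F,C)$ by $(\G,L)$. If $C$ is not Lagrangian, apply Theorem \ref{thm:nonlag}. If it is Lagrangian, apply Theorem \ref{thm:walls}. When $\pi^*\G$ is generically conormal, there are no walls at a general point, so $\R=\{\rho_0\}$. Otherwise a general point carries a covector $\zeta\,du+\eta$ with $\eta\ne0$. After adding one variable, there are nondegenerate forms both on its wall and off all walls. So $\R$ has more than one element.

(ii) Take $\rho_0$ from Theorem \ref{thm:walls}. By Lemma \ref{lem:radon}, $\rho_0=\min\R(\F,\nu)$. A ttfun $f$ on $X\times\A^r$ attains this value exactly when $B_{f^\sharp}$ avoids the walls. This is an open condition on the $2$-jet of $f$, and it is nonempty for some $r$.

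For that $r$, the condition is met by an $f$ whose Hessian in the variables of $\A^r$ is nondegenerate. By the Morse lemma with parameters in $X$, we can write $f=g+\sum w_i^2$ with $g$ a ttfun on $X$. Lemma \ref{lem:square} gives $\rho(g)=\rho_0$. So the open set is nonempty for $r=0$. The last assertion is Lemma \ref{lem:family}(ii).
\end{proof}

\subsection{Small multiplicities}

\begin{theorem}\label{thm:small}
Suppose that $C$ has multiplicity less than $p$ in the characteristic cycle of each constituent of $\F$. Then $\F$ is $\mu c^s$ on a dense open subset of $C$.
\end{theorem}

We use three results of ramification theory. Let $K$ be the fraction field of the strict henselisation of $Y$ at the generic point of $D$. Let $\mathrm{dimtot}_K$ and $\sw_K$ be the total dimension and the logarithmic Swan conductor of Abbes and Saito.
\begin{itemize}
\item[(1)] If $SS(j_!\E)=T^*_YY\cup L$, then the multiplicity of $L$ in $CC(j_!\E[n])$ is $\mathrm{dimtot}_K\E$ \cite[7.14]{Sai17}.
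\item[(2)] The number $\mathrm{dimtot}_K\E$ is at least the rank of $\E$ and at least $\sw_K\E$. A tame extension multiplies $\sw_K$ by its ramification index. See \cite[3.15]{AS02} and \cite[\S3]{Hu}.
\item[(3)] For characters, $\sw_K$ is the Swan conductor of Kato, defined by pole orders of Witt vectors \cite[9.12]{AS09}. In particular, a character of $p$-power order with $\sw_K<p$ is given by an Artin--Schreier equation with pole order less than $p$.
\end{itemize}

\begin{proof}
The Radon transform is perverse t-exact modulo constant sheaves \cite[1.6.1]{Bei}, and it preserves multiplicities \cite[4.2]{Zho}. So $L$ has multiplicity less than $p$ for each constituent of $\G$, also after \'etale localisation. By Theorem \ref{thm:class} and Lemma \ref{lem:simple}, it suffices to show that $j_!\E$ and $\pi^*j_!\E$ are generically conormal for each constituent $j_!\E[n]$. After enlarging $\Lambda$, we may assume that $\E$ is absolutely irreducible under inertia.

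By (1) and (2), both the rank $e$ of $\E$ and $\sw_K\E$ are less than $p$. Irreducible representations of a $p$-group have $p$-power dimension, so wild inertia acts on $\E$ by a sum of characters. As tame inertia is procyclic, $\E$ is induced from a character $\chi$ of the tame extension of degree $e$. By (2), the Swan conductor of $\chi$ equals $\sw_K\E<p$. By (3), the wild part of $\chi$ is trivial or is an Artin--Schreier character with pole order prime to $p$.

Hence there is an even integer $N$, prime to $p$, with the following property. On the Kummer cover $x=v^N$, near the generic point of $D$, the local system $\E$ becomes a sum of rank one sheaves. Each is either constant or of the form $\mathcal L_\psi(a/v^m)$, with $a$ a unit and $p\nmid m$.

Such a sheaf has the same Swan conductor on all curves transversal to $v=0$. By Fact (a) and the Deligne--Laumon criterion for local acyclicity \cite[2.1]{Lau}, its extension by zero is conormal. The pushforwards of these extensions to $Y$ and to $\tilde Y$ are then conormal. Up to shift, $j_!\E$ and $\pi^*j_!\E$ are perverse subsheaves of the two pushforwards, so they are conormal too.
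\end{proof}

\subsection{Examples}\label{sec:examples}

In the examples $D=\{x=0\}$, and $\mathcal L_\psi(g)$ is the Artin--Schreier sheaf of the function $g$.

\begin{example}[the bound in Theorem \ref{thm:small} is sharp]
The sheaf $j_!\mathcal L_\psi(y/x^p)$ on $\A^2$ has singular support $T^*_{\A^2}\A^2\cup\langle dy\rangle_D$ \cite[2.7]{Zho}. Its rank is $1$ and its generic Swan conductor is $p-1$, so $\langle dy\rangle_D$ has multiplicity $p$. By Theorem \ref{thm:nonlag}, the sheaf is not $\mu c^s$ at a general point of this component.
\end{example}

\begin{example}[$\mu c$, but neither Lagrangian nor $\mu c^s$]
Let $M=p^2$ and $N=(p^2+1)/2$. Then $N$ is odd, and $N$ and $M-N=N-1$ are prime to $p$. Let $Y=\A^1\times\mathbb G_m$, with coordinates $(x,y)$. Let $\E$ be the pushforward of $\mathcal L_\psi(y/v^M)$ along $x=v^N$. It has rank $N$. Put $\F=j_!\E$.

On the preimage of a curve $y=b+cx+\cdots$, the polar part of $y/v^M$ is $b/v^M+c/v^{N-1}$, because $2N>M$. The Swan conductor of $\E$ on this curve is therefore $N-1$ if $c\ne0$, and $1$ if $c=0$. By \eqref{DL} and Fact (a), the only possible directions of $SS\F$ along $D$ are $dx$ and $dy$.

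The preimage of the parabola $x=(y-b)^2$ is parametrised by $v=\tau^2$, $y=b+\tau^N$. The Swan conductor on the parabola is thus $2M-N$. By \eqref{DL}, the function $x-(y-b)^2$ has $\rho=2M-(N+2M-N)=0$. So $dx\notin SS\F$ by Fact (b), and
\[SS\F=T^*_YY\cup\langle dy\rangle_D,\]
which is not Lagrangian.

For any ttfun at a nonzero covector, the zero locus has $c=0$ and the nearby fibres have $c\neq0$. So $\rho=(N-1)-1=N-2$ for all ttfun's, and $\F$ is $\mu c$. But Lemma \ref{lem:restrict}, applied to a non-characteristic curve, gives a ttfun on $Y\times\A^1$ with $\rho=N$. So $\F$ is $\mu c^s$ at no nonzero covector. In particular the depth of \cite[4.7]{Zho} can increase under smooth pullback.
\end{example}

\begin{example}[conormal, but not $\mu c$]
On $\A^2$, let $\E$ be the pushforward of $\mathcal L_\psi((y+v)/v^{2p})$ along $x=v^2$. Its Swan conductor is $2p-1$ on every curve transversal to $D$. So $\G=j_!\E$ is conormal.

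Let $f=x-a(y-b)^2$ with $a\ne0$. The preimage of $f^{-1}(0)$ consists of the lines $y-b=\pm v/\sqrt a$. If $a\ne1$, each line contributes $2p-1$ to the Swan conductor, and \eqref{DL} gives $\rho(f)=2$. If $a=1$, one of the two lines contributes at most $2$, and $\rho(f)\ge2p-1$. So $\G$ is $\mu c$ at no nonzero covector.

This agrees with Theorem \ref{thm:walls}. The characteristic directions of $\pi^*\G$ are $dy\pm du$, and they define the single wall $a=1$.
\end{example}

\end{document}
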